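\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\f}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Lifshitz Tails\\ for Generalized Alloy Type Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Klopp and Nakamura on Lifshitz tails
for random Schr\"odinger operators whose single site potential is drawn from a
finite set, under a reflection symmetry in one coordinate. The ground state of
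each cell is normalized separately on every line orthogonal to the plane of
symmetry. The key lower bound on a strip then follows from the fundamental
theorem of calculus, with no Dirichlet-to-Neumann operator and no decomposition
of the strip. When the symmetry holds in every coordinate, the same estimate
improves the Lifshitz exponent from $1/2$ to the optimal value $d/2$.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{eq:H}
  H_\omega=-\Delta+V_0+V_\omega\quad\text{on }L^2(\R^d),\ d\geq1,
\end{equation}
be a Schr\"odinger operator with a periodic potential $V_0$ and a random
potential $V_\omega$ made of independent single site terms. Its integrated
density of states $N(E)$ counts the states per unit volume up to the energy $E$.
For the usual alloy type models, which are monotone in the random variables,
$N(E)$ is exponentially small near the bottom of the spectrum. This behavior is
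called a Lifshitz tail; see \cite{KM,PF} for surveys.

Without monotonicity there may be no such tail \cite{BLS2,KN1}. Klopp and
Nakamura \cite{KN2} gave conditions for its presence, and for its absence, when
the single site potential takes finitely many shapes. Their estimate is one of
the inputs to the proof of localization for the random displacement model
\cite{KLNS1}. The purpose of this note is to prove their main theorems by a
shorter and more elementary argument.

\subsection{The model}

Write $C_L(x)=x+[0,L]^d$. The cubes $C_1(\gamma)$, $\gamma\in\Z^d$, are called
\emph{cells}, and a \emph{box} is a product of compact intervals with integer
endpoints. Let $V_0$ be $\Z^d$-periodic, and let $v_1,\dots,v_M$ vanish outside
$C_1(0)$. These functions are real, measurable and bounded (in \cite{KN2} they
are continuous). In \eqref{eq:H} we take
\[
  V_\omega(x)=\sum_{\gamma\in\Z^d}v_{\omega(\gamma)}(x-\gamma),
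\]
where the $\omega(\gamma)$ are independent and take each value
$k\in\{1,\dots,M\}$ with probability $p_k>0$. We call $\omega(\gamma)$ the
\emph{type} of the cell $C_1(\gamma)$. The energy is normalized so that
$\inf\sigma(H_\omega)=0$ almost surely.

For a box $\Lambda$, the Neumann restriction $H^N_{\omega,\Lambda}$ is the
operator of the quadratic form
\[
  Q_\Lambda(\f)=\int_\Lambda\bigl(|\nabla\f|^2+(V_0+V_\omega)|\f|^2\bigr)\,dx,
  \qquad\f\in H^1(\Lambda).
\]
If $n(E,\Lambda)$ is the number of its eigenvalues in $(-\infty,E]$, then
\[
  N(E)=\lim_{L\to\infty}L^{-d}\,n(E,C_L(0));
\]
the limit exists almost surely and is not random \cite{KM,PF}. We write $H_k^N$
for the Neumann restriction to $C_1(0)$ when this cell has type $k$.

\begin{ass}
There is an $m\in\{1,\dots,M\}$ with the following properties.
\begin{enumerate}
\item[(1)] The number $\inf\sigma(H_k^N)$ is zero for $k\leq m$ and positive
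for $k>m$.
\item[(2)] The reflection $x_d\mapsto1-x_d$ leaves $V_0,v_1,\dots,v_m$
invariant.
\end{enumerate}
\end{ass}

\subsection{The results}

Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are the main results of
\cite{KN2}.

\begin{thm}\label{th:1}
If Assumption A holds and $m<M$, then there is $c>0$ such that
\begin{equation}\label{LT}
  N(E)\leq\exp(-cE^{-1/2})\quad\text{for all small }E>0.
\end{equation}
In particular,
$\displaystyle\limsup_{E\to+0}\frac{\log|\log N(E)|}{\log E}\leq-\frac12$.
\end{thm}

For $m=M$ one has to look at pairs of cells. Let $\ee_1,\dots,\ee_d$ be the
coordinate vectors. For $k,\ell\in\{1,\dots,M\}$, let $H^N_{k\ell(j)}$ be the
Neumann restriction to $C_1(0)\cup C_1(\ee_j)$ when the first cell has type $k$
and the second has type $\ell$. It is nonnegative under Assumption A. We write
$v_k\sim_jv_\ell$ if $\inf\sigma(H^N_{k\ell(j)})=0$.

\begin{thm}\label{th:2}
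If Assumption A holds with $m=M$, and $v_k\not\sim_dv_\ell$ for some
$k\neq\ell$, then \eqref{LT} holds.
\end{thm}

With symmetry in every direction there is a dichotomy.

\begin{ass}
Assumption A holds with $m=M$, and $V_0,v_1,\dots,v_M$ are invariant under each
of the reflections $x_j\mapsto1-x_j$, $j=1,\dots,d$.
\end{ass}

\begin{thm}\label{th:3}
Let Assumption B hold.
\begin{enumerate}
\item[\rm(i)] If $v_k\not\sim_jv_\ell$ for some $j$ and some $k\neq\ell$, then
\eqref{LT} holds.
\item[\rm(ii)] If $v_k\sim_jv_\ell$ for all $j,k,\ell$, then there is $C>0$ such
that $C^{-1}E^{d/2}\leq N(E)\leq CE^{d/2}$ for all $E>0$.
\end{enumerate}
\end{thm}

Klopp and Nakamura expected the exponent $d/2$ in place of $1/2$. As a
by-product, we confirm this in the fully symmetric case. The following theorem
is not used in the proofs of the other three.

\begin{thm}\label{th:opt}
Let Assumption A hold, with $V_0,v_1,\dots,v_m$ invariant under all the
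reflections $x_j\mapsto1-x_j$. Suppose that $m<M$, or that
$v_k\not\sim_jv_\ell$ for some $j,k,\ell$. Then there are $c,C>0$ such that
\[
  \exp(-CE^{-d/2})\leq N(E)\leq\exp(-cE^{-d/2})\quad\text{for all small }E>0.
\]
\end{thm}

The substance of Theorems \ref{th:1} and \ref{th:2} is a lower bound of order
$L^{-2}$ for the ground state energy of a strip of $L$ cells. In \cite{KN2} the
ground states of the cells are glued together, which is possible only along a
run of cells that are equivalent under $\sim_d$. The strip is therefore doubled
by reflection, closed up periodically, and cut into such runs, each with a
defect at one end. The defect is coupled to its run through a
Dirichlet-to-Neumann operator, which calls for the theory of elliptic boundary
value problems. The survey \cite{KLNS2} uses the same decomposition, and Shen
\cite{Sh} adapts the estimate for a run with a defect to Mezincescu boundary
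conditions.

We keep from \cite{KN2} the reduction to strips, the ground state transform and
the use of a one-dimensional Poincar\'e inequality. The new point is that the
ground states need not match. Only the derivative along the strip is used, so we
may divide each ground state by any positive function of the transverse
variable. We divide it by its own values on the bottom face of the cell. By
symmetry the quotient equals $1$ on the top face too. These quotients fit
together for \emph{every} configuration, and the whole strip can be treated at
once. For Theorem \ref{th:3}\,(ii) we follow \cite{KN2}; comparing eigenvalues
through a ground state in this way goes back to Kirsch and Simon \cite{KS}.

Section \ref{sec:strip} contains the estimate on a strip, and Section
\ref{sec:main} derives Theorems \ref{th:1}--\ref{th:3}. Theorem \ref{th:opt} is
proved in Section \ref{sec:opt}.

We write $x=(x',x_d)$ for points of $\R^d$, $|B|$ for the volume of a set $B$,
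and $\norm{\cdot}_B$ for the norm of $L^2(B)$. Constants never depend on $L$,
$E$ or $\omega$.

\section{The ground state energy of a strip}\label{sec:strip}

Assumption A is in force in this section. We call a union
$U=C_1(\gamma)\cup C_1(\gamma+\ee_j)$ of two adjacent cells a \emph{barrier} if
$v_{\omega(\gamma)}\not\sim_jv_{\omega(\gamma+\ee_j)}$. There are only finitely
many operators $H^N_{k\ell(j)}$, so there is $\alpha>0$ such that
\begin{equation}\label{eq:barrier}
  \alpha\norm{\f}_U^2\leq Q_U(\f)\quad\text{for every barrier }U
  \text{ and every }\f\in H^1(U).
\end{equation}
Let $\Sigma_L=[0,1]^{d-1}\times[0,L]$.

\begin{thm}\label{th:strip}
There is $C_0>0$ such that, whenever $\Sigma_L$ contains a barrier,
\[
  \inf\sigma(H^N_{\omega,\Sigma_L})\geq\frac1{C_0L^2}.
\]
\end{thm}

We use one standard fact, as does \cite{KN2}. For a bounded real potential on a
box, the lowest Neumann eigenvalue is simple, and it has an eigenfunction that
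is $C^1$ and strictly positive on the closed box. (See \cite[XIII.12]{RS} for
simplicity and nonnegativity. For the rest, reflect evenly across the faces and
apply interior regularity and Harnack's inequality \cite[Chapters 8, 9]{GT}.)

For $k\leq m$, let $\Psi_k$ be this eigenfunction of $H_k^N$, normalized by
$\Psi_k(0)=1$. By simplicity, it has every reflection symmetry that $V_0+v_k$
has. For $k>m$ we just put $\Psi_k\equiv1$. Then, for some $K\geq1$ and all $k$,
\begin{equation}\label{eq:Psi}
  K^{-1}\leq\Psi_k\leq K,\qquad\Psi_k(x',1)=\Psi_k(x',0).
\end{equation}
In the interior of each cell $C_1(\gamma)$ define
\[
  \Psi(x)=\Psi_{\omega(\gamma)}(x-\gamma),\qquad D\f=\Psi\,\nabla(\f/\Psi).
\]
The function $\Psi$ may jump across the faces of the cells, and $D\f$ is always
computed cell by cell. The first lemma is the usual ground state transform.

\begin{lem}\label{lem:gs}
There is $c_1>0$ such that $\norm{D\f}_\Lambda^2\leq c_1Q_\Lambda(\f)$ for all
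boxes $\Lambda$ and all $\f\in H^1(\Lambda)$. If all cells of $\Lambda$ have
type at most $m$, then $\norm{D\f}_\Lambda^2=Q_\Lambda(\f)$.
\end{lem}

\begin{proof}
Both sides are sums over cells, so let $\Lambda=C_1(0)$ have type $k$ and put
$W=V_0+v_k$. By density we may take $\f\in C^1(\Lambda)$. If $k\leq m$ and
$f=\f/\Psi_k$, then
\[
  |\nabla\f|^2+W|\f|^2
  =|D\f|^2+\bigl[\nabla\Psi_k\cdot\nabla(|f|^2\Psi_k)+W\Psi_k\,|f|^2\Psi_k\bigr].
\]
The bracket has integral zero because $H_k^N\Psi_k=0$. If $k>m$, then
$D\f=\nabla\f$ and $\lambda_k=\inf\sigma(H_k^N)>0$, so
\[
  \norm{D\f}_\Lambda^2\leq Q_\Lambda(\f)+\norm{W}_\infty\norm{\f}_\Lambda^2
  \leq\bigl(1+\norm{W}_\infty/\lambda_k\bigr)Q_\Lambda(\f).\qedhere
\]
\end{proof}

The second lemma says that the jumps of $\Psi$ do no harm along a line. It holds
for every configuration.

\begin{lem}\label{lem:line}
For $\f\in C^1(\Sigma_L)$, $x'\in(0,1)^{d-1}$ and $s,t\in[0,L]$,
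\begin{equation}\label{eq:line}
  |\f(x',t)|^2\leq2K^8\Bigl(|\f(x',s)|^2+L\int_0^L|D\f(x',r)|^2\,dr\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Fix $x'$. For $i=0,\dots,L-1$, let $k(i)$ be the type of $C_1(i\ee_d)$ and put
\[
  g(r)=\frac{\Psi_{k(i)}(x',r-i)}{\Psi_{k(i)}(x',0)},\qquad i\leq r\leq i+1.
\]
By \eqref{eq:Psi} this equals $1$ at both ends of the interval. So $g$ is
continuous and piecewise $C^1$ on $[0,L]$, and $K^{-2}\leq g\leq K^2$. On each
interval $(i,i+1)$, $g$ is a constant multiple of $\Psi(x',\cdot)$. Hence
$g\,\partial_r\bigl(\f(x',r)/g(r)\bigr)$ is the last component of $D\f(x',r)$,
and the fundamental theorem of calculus gives
\[
  \frac{|\f(x',t)|}{g(t)}\leq\frac{|\f(x',s)|}{g(s)}
  +\int_0^L\frac{|D\f(x',r)|}{g(r)}\,dr.
\]
Insert the bounds on $g$, square, and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strip}]
Let $U\subset\Sigma_L$ be a barrier, let $C_1(i\ee_d)$ be one of its cells, and
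let $\f\in C^1(\Sigma_L)$. Integrating \eqref{eq:line} over $x'$, $t\in[0,L]$
and $s\in[i,i+1]$, we get
\[
  \norm{\f}_{\Sigma_L}^2\leq
  2K^8\bigl(L\norm{\f}_U^2+L^2\norm{D\f}_{\Sigma_L}^2\bigr).
\]
The form of every cell is nonnegative, so $Q_U(\f)\leq Q_{\Sigma_L}(\f)$. By
\eqref{eq:barrier} and Lemma \ref{lem:gs}, the right side is at most
$2K^8(\alpha^{-1}+c_1)L^2Q_{\Sigma_L}(\f)$. Since $C^1(\Sigma_L)$ is dense in
$H^1(\Sigma_L)$, the theorem follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We recall the standard passage from ground state energies to $N(E)$. Let $\nu$
be the largest number of eigenvalues that any $H_k^N$ has in $(-\infty,1]$. For
every box $\Lambda$ and $E\leq1$,
\begin{equation}\label{eq:bracket}
  N(E)\leq|\Lambda|^{-1}\,\mathbb E\,n(E,\Lambda)
  \leq\nu\,\Prob\bigl(\inf\sigma(H^N_{\omega,\Lambda})\leq E\bigr).
\end{equation}
Both inequalities come from Neumann bracketing. For the first, tile large cubes
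by translates of $\Lambda$ and take expectations. For the second, tile $\Lambda$
by cells to get $n(E,\Lambda)\leq\nu|\Lambda|$.

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Fix $k,\ell$ with $v_k\not\sim_dv_\ell$. Such a pair is given in Theorem
\ref{th:2}. In Theorem \ref{th:1} take $k=\ell=M$, since
$\inf\sigma(H^N_{MM(d)})\geq\inf\sigma(H_M^N)>0$. Put $p=p_kp_\ell$.

For small $E>0$, let $L$ be the largest even integer with $C_0L^2E<1$, so that
$L\geq(C_0E)^{-1/2}-2$. Group the cells of $\Sigma_L$ into $L/2$ consecutive
pairs. Independently of the others, each pair has the types $(k,\ell)$ with
probability $p$, and it is then a barrier. If this happens at least once,
Theorem \ref{th:strip} gives $\inf\sigma(H^N_{\omega,\Sigma_L})>E$. So
\eqref{eq:bracket} yields
\[
  N(E)\leq\nu(1-p)^{L/2}\leq\nu e^{-pL/2},
\]
which implies \eqref{LT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
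(i) Exchange the coordinates $x_j$ and $x_d$ and apply Theorem \ref{th:2}.

(ii) We first show that $\Psi$ has no jumps. Fix $j,k,\ell$, and let $\Phi>0$ be
a ground state of $H^N_{k\ell(j)}$. Its energies on the two cells are
nonnegative and add up to zero, so both vanish. Therefore $\Phi=\mu\Psi_k$ on
$C_1(0)$ and $\Phi=\mu'\Psi_\ell(\cdot-\ee_j)$ on $C_1(\ee_j)$, with
$\mu,\mu'>0$. On the common face this says that
\[
  \mu\Psi_k(x+\ee_j)=\mu'\Psi_\ell(x)\qquad(x\in C_1(0),\ x_j=0).
\]
By symmetry $\Psi_k(\ee_j)=\Psi_k(0)=1$, so the choice $x=0$ gives $\mu=\mu'$.
Thus $\Psi$ is continuous across every face, and hence Lipschitz.

It follows that $f\mapsto\Psi f$ is a linear bijection of $H^1(\Lambda)$, where
$\Lambda=C_L(0)$. By Lemma \ref{lem:gs},
$Q_\Lambda(\Psi f)=\norm{\Psi\nabla f}_\Lambda^2$, and so
\begin{equation}\label{eq:compare}
  K^{-4}\frac{\norm{\nabla f}_\Lambda^2}{\norm{f}_\Lambda^2}
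  \leq\frac{Q_\Lambda(\Psi f)}{\norm{\Psi f}_\Lambda^2}
  \leq K^4\frac{\norm{\nabla f}_\Lambda^2}{\norm{f}_\Lambda^2}.
\end{equation}
By the min-max principle, each eigenvalue of $H^N_{\omega,\Lambda}$ is within a
factor $K^4$ of the corresponding eigenvalue of the Neumann Laplacian. Letting
$L\to\infty$ gives $N_0(K^{-4}E)\leq N(E)\leq N_0(K^4E)$, where
$N_0(E)=\mathrm{const}\cdot E^{d/2}$ is the integrated density of states of
$-\Delta$.
\end{proof}

\section{Application: the optimal exponent}\label{sec:opt}

With full symmetry, Lemma \ref{lem:line} is available in every coordinate
direction. We can then join two points by a path with $d$ straight pieces, as in
the classical proof of the Poincar\'e inequality on a cube.

\begin{proof}[Proof of Theorem \ref{th:opt}]
Let $\Lambda=C_L(0)$ and $\f\in C^1(\Lambda)$. Take $x,y\in\Lambda$ with no
integer coordinate, and pass from $x$ to $y$ by changing one coordinate at a
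time. Applying Lemma \ref{lem:line} at each step, we find that $|\f(x)|^2$ is at
most
\[
  (2K^8)^d\Bigl(|\f(y)|^2+L\sum_{j=1}^d\int_0^L
  |D\f(y_1,\dots,y_{j-1},r,x_{j+1},\dots,x_d)|^2\,dr\Bigr).
\]
Let $B\subset\Lambda$ be a union of barriers with disjoint interiors. We
integrate over $x\in\Lambda$ and $y\in B$, enlarging $B$ to $\Lambda$ in the
terms of the sum. Each of these terms is independent of $d+1$ of the $2d$
coordinates of $(x,y)$. Together with \eqref{eq:barrier} and Lemma \ref{lem:gs},
this gives
\begin{equation}\label{eq:cube}
  |B|\,\norm{\f}_\Lambda^2
  \leq(2K^8)^d\bigl(L^d\norm{\f}_B^2+dL^{d+2}\norm{D\f}_\Lambda^2\bigr)
  \leq C_*L^{d+2}Q_\Lambda(\f),
\end{equation}
where $C_*=(2K^8)^d(\alpha^{-1}+dc_1)$.

Fix $j,k,\ell$ with $v_k\not\sim_jv_\ell$ (again $k=\ell=M$ will do if $m<M$),
and put $p=p_kp_\ell$. Let $L$ be the largest even integer with $2C_*L^2E<p$.
Tile $\Lambda$ by $L^d/2$ pairs of cells adjacent in the direction $\ee_j$, and
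let $B$ be the union of the pairs with types $(k,\ell)$. Their number is
binomial with parameters $L^d/2$ and $p$. Hoeffding's inequality \cite{Ho} says
that a binomial variable with parameters $n,p$ is at most $n(p-\varepsilon)$
with probability at most $e^{-2n\varepsilon^2}$. Hence $|B|\geq pL^d/2$ outside
an event of probability at most $e^{-p^2L^d/4}$. When $|B|\geq pL^d/2$,
\eqref{eq:cube} gives $\inf\sigma(H^N_{\omega,\Lambda})\geq p/(2C_*L^2)>E$. By
\eqref{eq:bracket}, $N(E)\leq\nu e^{-p^2L^d/4}$, which proves the upper bound.

The lower bound is the usual test function argument. Let now
$L=\lceil K^2\pi(d/E)^{1/2}\rceil$. With probability $p_1^{L^d}$, all cells of
$\Lambda$ have type $1$. In that case $\Psi$ is Lipschitz on $\Lambda$ by
symmetry, and \eqref{eq:compare} holds. Taking $f(x)=\prod_j\sin(\pi x_j/L)$
shows that the Dirichlet restriction of $H_\omega$ to $\Lambda$ has an
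eigenvalue at most $K^4d\pi^2L^{-2}\leq E$. Dirichlet bracketing then gives
$N(E)\geq L^{-d}p_1^{L^d}$.
\end{proof}

\begin{rem}
In \cite[Section 4]{KN2}, results of Baker, Loss and Stolz \cite{BLS1,BLS2} are
used to reduce a random displacement model in dimension $d\geq2$, with finitely
many displacements, to the case $m<M$ of Assumption A. The minimizing cells in
that reduction are symmetric in every direction. Whenever the reduction applies,
Theorem \ref{th:opt} therefore gives the exponent $d/2$.
\end{rem}

\end{document}
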